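# Exponentially accurate mean-field expansion for the renormalized Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in $\mathbb R^3$ coupled with strength $N^{-1/2}$ to a massive or massless scalar quantum field, without ultraviolet cutoff. We prove that the time-evolved wave function has an asymptotic expansion in norm, to all orders in $N^{-1/2}$, around any solution of the Schrödinger–Klein–Gordon equations in the energy space. The $\ell$-th coefficient is bounded by $C^{\ell+1}\sqrt{\ell!}$, and optimal truncation leaves an error of order $e^{-cN}$. The best previous error bound for this model was $N^{-1/4}\sqrt{\log N}$. We also obtain the sharp rate $N^{-1/2}$ for renormalized Bogoliubov theory and the rate $N^{-1}$ for reduced densities.

## 1. Introduction

### 1.1 The model

Let $\mathfrak h=\mathfrak h_b\oplus\mathfrak h_a$. Both summands are $L^2(\mathbb R^3)$: the first describes the particles, and the second the field quanta in momentum space. Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h$, with vacuum $\Omega$, annihilation operators $c(u\oplus\alpha)=b(u)+a(\alpha)$ and number operator $\mathcal N=\mathcal N_b+\mathcal N_a$. Put
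$$\phi(f)=c(f)+c^*(f),\qquad W(f)=e^{c^*(f)-c(f)}.$$
We write $\mathcal H_N$ for the subspace where $\mathcal N_b=N$, and $1_{\le n}$ for the projection onto the subspace $\mathcal F_{\le n}$ where $\mathcal N\le n$.

Let $\omega(k)=\sqrt{k^2+m^2}$ with $m\ge0$. Set $h_0=(-\Delta)\oplus\omega$, $H_0=d\Gamma(h_0)$ and $H_f=d\Gamma(0\oplus\omega)$. Let $v$ be real, even and measurable, with $|v|\le\lambda\omega^{-1/2}$. The Nelson model is the case $v=\lambda\omega^{-1/2}$. With $v_\Lambda=v1_{|k|\le\Lambda}$ and $e_x(k)=e^{-ikx}$, define on each $\mathcal H_M$
$$H_g^\Lambda=H_0+g\sum_{j=1}^M\phi(v_\Lambda e_{x_j})+g^2E_\Lambda M,\qquad E_\Lambda=\int\frac{v_\Lambda(k)^2}{k^2+\omega(k)}\,dk .$$
Throughout, $|g|\le1$ and $\Lambda\ge e$, so $E_\Lambda\le C\log\Lambda$. For real $g$, Nelson's renormalized Hamiltonian [15] is defined by
$$e^{-itH_g}=\operatorname*{s-lim}_{\Lambda\to\infty}e^{-itH_g^\Lambda}.$$
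Lemma 4 below reproves the existence of this limit, with a rate. We write $H_N$ for the restriction of $H_g$ to $\mathcal H_N$ when $g=N^{-1/2}$.

With $\hat f(k)=\int e^{-ikx}f(x)\,dx$, the Schrödinger–Klein–Gordon equations for $z=(u,\alpha)$ are
$$i\dot z=h_0z+\mathsf n(z),\qquad \mathsf n(z)=\big(\Phi_\alpha u,\ v\widehat{|u|^2}\big),\qquad \Phi_\alpha(x)=2\operatorname{Re}\int v(k)e^{ikx}\alpha(k)\,dk. \tag{1}$$
For a solution with $\|u_t\|=1$, set
$$\theta(t)=\tfrac12\int_0^t\langle u_s,\Phi_{\alpha_s}u_s\rangle\,ds,\qquad w_t=e^{i\theta(t)}u_t .$$
Let $\mathcal F_t^\perp\subset\mathcal F$ be the Fock space over $\{u_t\}^\perp\oplus\mathfrak h_a$. The excitation map [13, 4] is the isometry $X_t:\mathcal H_N\to\mathcal F_t^\perp$ with adjoint
$$X_t^*\chi=W(\sqrt N\alpha_t)\sum_{k=0}^N\frac{b^*(w_t)^{N-k}}{\sqrt{(N-k)!}}\,1_{\mathcal N_b=k}\,\chi .$$
In particular, $X_0^*\Omega=u_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega$.

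### 1.2 Previous results

For a fixed ultraviolet cutoff, Falconi, Leopold, Mitrouskas and Petrat [4] expanded the wave function to any finite order in $N^{-1/2}$. Their constants diverge with the cutoff, and they single out the renormalized model as the more interesting case.

For the renormalized model, Ammari and Falconi [1] derived (1) for a wide class of states, without a rate. The strongest quantitative result known to us is that of Falconi, Lampart, Leopold and Mitrouskas [3]. They assume $m>0$, $u_0\in H^3$ and $\omega^{5/2}\alpha_0\in L^2$, and construct a renormalized Bogoliubov evolution. For suitably dressed initial states they prove a norm approximation with error $O(N^{-1/4}\sqrt{\log N})$. Their estimates give the rate $N^{-1/4}$ for normalized reduced densities in trace norm. We know of no result beyond Bogoliubov order without a cutoff.

For bosons with pair potentials, expansions to all orders are due to Ginibre and Velo [6], including Borel summability for bounded potentials, and to Boßmann, Petrat, Pickl and Soffer [2]. Exponential tails for the number of excitations in that setting were proved in [7]. Exponentially accurate semiclassical dynamics in finite dimensions is due to Hagedorn and Joye [10].

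### 1.3 New results

Assume that $\|u_0\|=1$, that $\chi\in\mathcal F_0^\perp$ is a unit vector, and that for some $\sigma\in(0,\frac12]$
$$\|(1+h_0)^{1/2}z_0\|+\|e^{\sigma\mathcal N}\chi\|+\|H_0^\sigma\chi\|\le S<\infty . \tag{2}$$
Constants $C$ depend only on $\lambda,\sigma,S$, and $C_t$ denotes a quantity of the form $Ce^{C|t|}$. Put
$$\Psi_N(t)=e^{-itH_N}X_0^*\chi,\qquad \chi^N(t)=X_t\Psi_N(t).$$

**Theorem 1.** *There are vectors $\chi_\ell(t)\in\mathcal F_t^\perp$, independent of $N$, such that for all $t\in\mathbb R$ and all integers $N,r\ge1$ and $\ell,k\ge0$:*

*(a)* $\displaystyle\Big\|\chi^N(t)-\sum_{\ell<r}N^{-\ell/2}\chi_\ell(t)\Big\|\le\Big(\frac{C_t\,r}{N}\Big)^{r/2}$.

*(b)* $\|e^{\mathcal N/C_t}\chi_\ell(t)\|\le C_t^{\ell+1}\sqrt{\ell!}$.

*(c)* $\|1_{\mathcal N>k}\,\chi^N(t)\|\le C_t\,e^{-\min(k,N)/C_t}$.

*(d) The coefficients $\chi_\ell^\Lambda(t)$ of the model with form factor $v_\Lambda$ converge in norm to $\chi_\ell(t)$ as $\Lambda\to\infty$.*

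*In particular, for $r=\lfloor N/(eC_t)\rfloor$,*
$$\Big\|\Psi_N(t)-X_t^*\sum_{\ell<r}N^{-\ell/2}\chi_\ell(t)\Big\|\le 2e^{-N/(6C_t)}.$$

Coefficients of asymptotic expansions are unique. So, for the data treated in [4], the $\chi_\ell^\Lambda$ are the explicit Dyson coefficients of that paper multiplied by $e^{-itE_\Lambda}$. Part (d) says that this one phase renormalizes every order. Likewise, for the data treated in [3], $\chi_0(t)$ is the renormalized Bogoliubov evolution of $\chi$, up to the convention for $E_\Lambda$.

The exponential accuracy appears to be new even for the Nelson model with a cutoff. The estimates are effective up to times $c\log N$. We make no claim about longer times or about summability of the series.

No dressing of the initial state is required. For exact product states, which lie outside the form domain of the renormalized Nelson Hamiltonian [8], we obtain more.

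**Theorem 2.** *Let $\chi=\Omega$.*

*(a) Let $\gamma^b$ and $\gamma^a$ be the one-body density matrices of the particles and of the field in $\Psi_N(t)$, each divided by $N$. Then $\langle\chi^N(t),\mathcal N\chi^N(t)\rangle\le C_t$, and*
$$\operatorname{tr}\big|\gamma^b-|u_t\rangle\langle u_t|\big|+\operatorname{tr}\big|\gamma^a-|\alpha_t\rangle\langle\alpha_t|\big|\le C_t/N .$$

*(b) If $v=\lambda\omega^{-1/2}$ with $\lambda>0$, then $\chi_1(t)\neq0$ for all small $t>0$. Hence the rate $N^{-1/2}$ for the Bogoliubov approximation is sharp.*

### 1.4 Method

We use the coherent-state method [11, 6] and project onto $\mathcal H_N$ at the end, as in [16]. There are two main steps.

First, we bound every real-time Feynman graph of the cutoff model in operator norm. The bound is a constant per vertex, times $\log\Lambda$ per self-energy bubble, and it loses no derivatives. Graphs with one or two vertices are controlled by a smoothing estimate in the sense of Kato [12]. All larger graphs follow by subdividing time, an argument modelled on the extension theorem for rough paths [14, 9]. Kato smoothing was combined with graph counting for Coulomb bosons in [5].

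Second, we take $\Lambda=e^n$ and truncate the Dyson series at order proportional to $n$. This gives approximations that are holomorphic for $|g|\lesssim n^{-1/2}$ and bounded there by $e^{Cn}$. For real $g$, Nelson's nonperturbative renormalization shows that consecutive approximations differ by $O(g^{-2}e^{-cn})$. The two-constants theorem transfers this smallness to complex $g$. We therefore never have to cancel divergences graph by graph.

## 2. Preliminaries

Write $\tilde z_t=(\tilde u_t,\tilde\alpha_t)=e^{ith_0}z_t$. Let $\mathsf n_\Lambda$ be the nonlinearity in (1) with $v_\Lambda$ in place of $v$.

**Lemma 3.** *Equation (1) has a unique solution with $\tilde z\in C^1(\mathbb R;\mathfrak h)$ and $\|h_0^{1/2}z_t\|$ locally bounded. It satisfies $\|u_t\|=1$ and*
$$\|h_0^{1/2}z_t\|+\|\partial_t\tilde z_t\|\le C,\qquad\|\mathsf n(z_t)-\mathsf n_\Lambda(z_t)\|\le C\Lambda^{-1/2}. \tag{3}$$
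*The solutions and phases for $v_\Lambda$ converge to $z_t$ in $\mathfrak h$ and to $\theta(t)$.*

*Proof.* Sobolev's inequality gives
$$\|\Phi_\alpha\|_3\le C\|\alpha\|_2,\qquad\|\Phi_\alpha\|_6\le C\|\omega^{1/2}\alpha\|_2,\qquad\|v\hat f\|_2\le C\|f\|_{3/2}. \tag{4}$$
The map $\mathsf n_\Lambda$ is locally Lipschitz on $D(h_0^{1/2})$, so the cutoff equation has a local solution $z^\Lambda$. It conserves $\|u\|$ and the energy $\|h_0^{1/2}z\|^2+\langle u,\Phi_\alpha u\rangle$, with $\Phi$ built from $v_\Lambda$. The last term is at most $C\|\omega^{1/2}\alpha\|\|\nabla u\|^{1/2}$ in modulus. Hence $z^\Lambda$ is global and $\|h_0^{1/2}z_t^\Lambda\|\le C$.

For any $z$ with $\|u\|=1$ and this energy bound, (4) gives $\|\mathsf n(z)\|\le C$. It also gives the second estimate in (3), since $\|1_{|k|>\Lambda}\alpha\|\le C\Lambda^{-1/2}$ and $\|u\|_4+\|u\|_6\le C$.

Since $\Phi$ is real, (4) and the $L^6$ bound on $u$ yield, for $\Lambda'\ge\Lambda$,
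$$\big|\partial_t\|z^\Lambda_t-z_t^{\Lambda'}\|\big|\le C\|z_t^\Lambda-z_t^{\Lambda'}\|+C\Lambda^{-1/2}.$$
Gronwall's lemma gives locally uniform convergence in $\mathfrak h$. The same estimate gives uniqueness. By interpolation, $u^\Lambda$ and the potentials converge locally uniformly in $L^3\cap L^4$. So the nonlinearities converge in $\mathfrak h$, and the remaining claims follow. ∎

Next we need Nelson's theorem with constants that are polynomial in the particle number. The proof follows his use of the Gross transformation [15, 8].

**Lemma 4.** *Let $g$ be real, $M\ge1$, and $\Psi\in\mathcal H_M$ with $\|(H_0+1)^{1/2}\Psi\|=1$. Then*
$$\|(e^{-itH_g}-e^{-itH_g^\Lambda})\Psi\|\le C(1+|t|)M^6\Lambda^{-1/9}, \tag{5}$$
$$\|1_{H_f>E}\,e^{-itH_g}\Psi\|^2\le CM^{11}E^{-1}\log E\qquad(E\ge2). \tag{6}$$

*Proof.* For $e\le\Lambda_0\le\Lambda$ set
$$\beta=\frac{v_\Lambda-v_{\Lambda_0}}{k^2+\omega},\qquad U_\Lambda=W\Big(-g\sum_j\beta e_{x_j}\Big),\qquad Z_j=a(k\beta e_{x_j}),\qquad p_j=-i\nabla_j .$$
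Conjugation by $U_\Lambda$ shifts $a(k)$ by $-g\sum_j\beta(k)e_{x_j}(k)$. Because $\beta$ is even, $U_\Lambda^*p_jU_\Lambda=p_j+g(Z_j+Z_j^*)$. Normal ordering gives, as forms on $D(H_0^{1/2})$,
$$\tilde H^\Lambda:=U_\Lambda^*H_g^\Lambda U_\Lambda=H_g^{\Lambda_0}+R_\Lambda,$$
$$R_\Lambda=\sum_j\Big[2g(p_j\cdot Z_j+Z_j^*\cdot p_j)+g^2(Z_j^2+Z_j^{*2}+2Z_j^*\cdot Z_j)\Big]+g^2\sum_{i\ne j}\Upsilon(x_i-x_j),$$
where $\Upsilon(x)=\int(\omega\beta^2-2v\beta)e^{ikx}dk$.

For $f,f'$ supported in $|k|\ge1$ we have
$$\|a(f)\psi\|\le\|\omega^{-1/4}f\|\,\|H_f^{1/2}\psi\|,\qquad|\langle\psi,a(f)a(f')\psi\rangle|\le2\|\omega^{-1/4}f\|\,\|\omega^{-1/4}f'\|\,\|(H_f+1)^{1/2}\psi\|^2 .$$
To see the second bound, let $\mathcal N_>=d\Gamma(1_{|k|\ge1})\le H_f$. Insert $(\mathcal N_>+2)^{1/2}(\mathcal N_>+2)^{-1/2}$, apply Cauchy–Schwarz, and use $d\Gamma(\omega^{1/2}1_{|k|\ge1})^2\le\mathcal N_>H_f$.

We also have $|\Upsilon|\le C\|\Upsilon\|_2(1-\Delta)$. The $L^2$ norms of $\omega^{-1/4}k\beta$ and $\omega\beta^2-2v\beta$ over $|k|>R$ are at most $CR^{-1/4}$. Therefore, for $\Lambda'\ge\Lambda$,
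$$\pm R_\Lambda\le CM^2\Lambda_0^{-1/4}(H_0+1),\qquad\pm(R_{\Lambda'}-R_\Lambda)\le CM^2\Lambda^{-1/4}(H_0+1).$$
Moreover, $\pm(H_g^{\Lambda_0}-H_0)\le\frac14H_0+CM^2\Lambda_0$. Choose $\Lambda_0=CM^8$ with $C$ large. Then, uniformly in $\Lambda$,
$$\tfrac12H_0-CM^{10}\le\tilde H^\Lambda\le\tfrac32H_0+CM^{10}. \tag{7}$$

Since $\|k\beta\|^2\le C\log\Lambda$ and $\|\omega^{1/2}\beta\|\le C$, the vector $\psi=U_\Lambda^*\Psi$ has $\langle H_0+1\rangle\le CM^2\log\Lambda$. By (7), both $\psi_t=e^{-it\tilde H^\Lambda}\psi$ and $\psi_t'=e^{-it\tilde H^{\Lambda'}}\psi$ have $\langle H_0+1\rangle\le CM^{10}\log\Lambda$. Differentiating $\langle\psi_t,\psi_t'\rangle$ gives
$$\|\psi_t-\psi_t'\|^2\le C|t|M^{12}\Lambda^{-1/4}\log\Lambda .$$
Also $\|(U_{\Lambda'}-U_\Lambda)(H_f+1)^{-1/2}\|\le CM/\Lambda$, and the same holds with $U^*$ in place of $U$. Hence
$$\|e^{-itH_g^{\Lambda'}}\Psi-U_{\Lambda'}\psi_t'\|\le CM/\Lambda,\qquad\|e^{-itH_g^\Lambda}\Psi-U_{\Lambda'}\psi_t\|\le CM^6\Lambda^{-1}\sqrt{\log\Lambda}. \tag{8}$$
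This proves the existence of the limit and (5) for $\Lambda\ge\Lambda_0$. For $\Lambda<\Lambda_0$, (5) is trivial.

For (6), use the first bound in (8) with $\Lambda=\Lambda_0E$, together with $U_{\Lambda'}^*H_fU_{\Lambda'}\le2H_f+CM^2$ and Markov's inequality. Then let $\Lambda'\to\infty$. ∎

Put $Y=1+\mathcal N+H_0$ and $\kappa=\sigma/63$. By (5),
$$\|(e^{-itH_g}-e^{-itH^\Lambda_g})Y^{-7}\|\le C(1+|t|)\Lambda^{-1/9}.$$
Interpolating with the trivial bound $2$ replaces $Y^{-7}$ by $Y^{-\sigma}$ and $\Lambda^{-1/9}$ by $\Lambda^{-\kappa}$. Furthermore, $W(z_0/g)^*YW(z_0/g)\le Cg^{-2}Y$, and $x\mapsto x^{2\sigma}$ is operator monotone. Thus, for real $g\ne0$,
$$\|(e^{-itH_g}-e^{-itH_g^\Lambda})W(z_0/g)\psi\|\le C(1+|t|)\,|g|^{-1}\Lambda^{-\kappa}\|Y^\sigma\psi\|. \tag{9}$$

## 3. The generator of the fluctuations

A *kernel* is a bounded operator $V$ between two finite tensor products of copies of $\mathfrak h_b$ and $\mathfrak h_a$. The $d_-$ factors of the domain are its *input legs*, and the $d_+$ factors of the target are its *output legs*. No symmetry is assumed.

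Let $\operatorname{Op}(V)$ be the normal-ordered monomial with kernel $V$, having one annihilation operator per input and one creation operator per output. On the sector $\mathcal N=n\ge d_-$ it equals $\sqrt{n!\,(n-d_-+d_+)!}/(n-d_-)!$ times the symmetrization of $V\otimes1$. So
$$\|\operatorname{Op}(V)1_{\le n}\|\le(n+d_+)^{(d_-+d_+)/2}\|V\|. \tag{10}$$

Let $\eta(p,k)=(p-k)^2+\omega(k)-p^2$. In momentum variables, define the emission kernel $B(t):\mathfrak h_b\to\mathfrak h_b\otimes\mathfrak h_a$ and the absorption kernel $A(t)$ by
$$(B(t)f)(p-k,k)=v_\Lambda(k)e^{it\eta(p,k)}f(p),\qquad A(t)=B(t)^* .$$
They are strongly continuous and have norm at most $C\Lambda$. All operator integrals below are strong integrals. In the interaction picture,
$$\mathcal I(t):=e^{itH_0}(H_g^\Lambda-H_0)e^{-itH_0}=g\operatorname{Op}(A(t))+g\operatorname{Op}(B(t))+g^2E_\Lambda\mathcal N_b .$$

Define $\mathcal V_g(t)=\sum\gamma\operatorname{Op}(V(t))$, summed over the following thirteen *vertex types* with their couplings $\gamma$.

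- **Singular types.** These are $A(t)$ and $B(t)$, with coupling $g$, and six further kernels with coupling $1$. The latter arise from $A(t)$ or $B(t)$ by contracting one leg with a classical vector: $\tilde u_t$ for a particle leg, or $1_{|k|>1}\tilde\alpha_t$ for the field leg.
- **Regular types.** These are $e^{-it\Delta}\Phi_{1_{|k|\le1}\alpha_t}e^{it\Delta}$ with coupling $1$; the identity on $\mathfrak h_b$ with coupling $g^2E_\Lambda$; the kernels $|\tilde u_t\rangle$ and $\langle\tilde u_t|$ with coupling $gE_\Lambda$; and the scalar $1$ with coupling $E_\Lambda$.

By (3), the regular kernels, the classical vectors and the time derivatives of those vectors are bounded uniformly in $t$ and $\Lambda$. Each type has at most one input and one output of each species. A type with $d$ legs satisfies
$$|\gamma|\le C\nu^{1-d/2}\qquad\text{whenever }\log\Lambda\le\nu\text{ and }|g|\le\nu^{-1/2}. \tag{11}$$
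The operator $\mathcal V_g(t)$ is a polynomial in $g$, is symmetric for real $g$, and raises $\mathcal N$ by at most $2$.

For real $g\ne0$ put
$$\mathcal W(t)=e^{i\theta(t)/g^2}W(z_t/g)e^{-itH_0}=e^{i\theta(t)/g^2}e^{-itH_0}W(\tilde z_t/g).$$

**Lemma 5.** *If $\xi$ is a $C^1$ function with values in some $\mathcal F_{\le n}$, $n\ge1$, then*
$$\partial_t\big(e^{itH_g^\Lambda}\mathcal W(t)\xi(t)\big)=e^{itH_g^\Lambda}\mathcal W(t)\big(\partial_t+i\mathcal V_g(t)+i\mathcal R(t)\big)\xi(t),$$
*where $\|\mathcal R(t)1_{\le n}\|\le Cg^{-2}\Lambda^{-1/2}n^{1/2}$.*

*Proof.* Write $W=W(\tilde z_t/g)$. Differentiation is legitimate because $\tilde z$ is $C^1$, $W$ preserves $D(\mathcal N^{3/2})$, and $\mathcal I(t)$ is bounded relative to $\mathcal N^{3/2}$. The generator is $W^*\mathcal IW-W^*i\dot W+g^{-2}\dot\theta$. The Weyl relations and (1) give
$$W^*i\dot W=g^{-1}\phi\big(e^{ith_0}\mathsf n(z_t)\big)+\tfrac32g^{-2}\langle u_t,\Phi_{\alpha_t}u_t\rangle .$$
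Shifting each creation and annihilation operator in $\mathcal I$ gives
$$W^*\mathcal IW=\mathcal V_g(t)+g^{-1}\phi\big(e^{ith_0}\mathsf n_\Lambda(z_t)\big)+g^{-2}\langle u_t,\Phi_{1_{|k|\le\Lambda}\alpha_t}u_t\rangle .$$
The terms with negative powers of $g$ cancel up to contributions from $|k|>\Lambda$, and (3) bounds these. ∎

## 4. Bounds on all Feynman graphs

A *graph* $G$ consists of finitely many vertices, each of one of the above types, and of edges. An edge joins an output of one vertex to an input of the same species of another vertex. Each leg is used at most once, and there is no directed cycle. Let $|G|$ be the number of vertices and $\mathsf e(G)$ the number of edges. Let $\mathsf b(G)$ be the number of *bubbles*, meaning pairs of vertices joined by two edges.

Given times $\mathbf t=(t_x)_{x\in G}$, let $V_G(\mathbf t)$ be the kernel obtained by composing the $V_x(t_x)$ along the edges. That is, apply them, tensored with identities, in any order compatible with the edges. The result does not depend on the order chosen. The *amplitude* of $G$ on an interval $I$ is
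$$\mathcal A_G(I)=\int_{I^{|G|}}V_G(\mathbf t)\prod_{\text{edges }x\to y}1_{t_x<t_y}\,d\mathbf t .$$

**Proposition 6.** *For every graph $G$ and every interval with $|I|\le1$,*
$$\|\mathcal A_G(I)\|\le(C|I|^{1/2})^{|G|}(\log\Lambda)^{\mathsf b(G)}.$$

The analytic input is a bound on the density of states that is uniform in the particle momentum.

**Lemma 7.** *For $p\ne0$, $\epsilon\in\{0,1\}$ and measurable $f\ge0$,*
$$\int v(k)^2f\big((p-k)^2+\epsilon\omega(k)\big)\,dk\le2\pi\lambda^2\int_{\mathbb R}f .$$

*Proof.* Use $v^2\le\lambda^2/|k|$ and the variables $r=|k|$, $y=(p-k)^2$. The measure $dk/|k|$ becomes $\pi|p|^{-1}dr\,dy$ on the region $(r-|p|)^2\le y\le(r+|p|)^2$. So the density of $y+\epsilon\omega$ at $E$ is $\pi/|p|$ times the length of
$$\{r\ge0:\ (r-|p|)^2+\epsilon\omega(r)\le E\le(r+|p|)^2+\epsilon\omega(r)\}.$$
If $r<r'$ both lie in this set, then $r'-|p|\le r+|p|$, because $\omega$ is nondecreasing. The length is therefore at most $2|p|$. ∎

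The excluded value $p=0$ only affects null sets below.

**Lemma 8.** *Proposition 6 holds for connected graphs with one or two vertices.*

*Proof.* Let $I=[t_0,t_1]$.

*Step 1: one cubic vertex.* Let $f\in L^2(I;\mathfrak h_b)$. Lemma 7 and Plancherel's theorem in time give
$$\Big\|\int_IB(s)f_s\,ds\Big\|^2=\iint v_\Lambda(k)^2\Big|\int_Ie^{is\eta(p,k)}f_s(p)\,ds\Big|^2dk\,dp\le C\int_I\|f_s\|^2ds .$$
By duality, $\int_I\|A(s)F\|^2ds\le C\|F\|^2$. This remains true after tensoring with the identity on any Hilbert space. Consequently
$$\int_I\|(A(s)\otimes1)F\|\,ds\le C|I|^{1/2}\|F\|,\qquad\Big\|\int_IA\Big\|=\Big\|\int_IB\Big\|\le C|I|^{1/2}. \tag{12}$$

*Step 2: two cubic vertices.* Suppose the earlier vertex is $A$. Integrate first over the time of the later vertex, and then use the first bound in (12). This gives $C|I|$. Taking adjoints covers the case where the later vertex is $B$.

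It remains to treat $B$ followed by $A$. The time integral is then
$$\mathcal J(\eta_1,\eta_2)=\iint_{t_0<s<s'<t_1}e^{is\eta_1+is'\eta_2}\,ds\,ds' .$$
Put $\varrho(x)=\min(|I|,|x|^{-1})$, so that $\int\varrho^2=4|I|$. We claim that
$$|\mathcal J|\le C\varrho(\eta_1)\big(\varrho(\eta_2)+\varrho(\eta_1+\eta_2)\big). \tag{13}$$
If $|\eta_1||I|\ge1$, this follows by performing the $s$-integral. Otherwise, the $s$-integral has supremum and total variation at most $|I|$ as a function of $s'$. Integration by parts then gives $|\mathcal J|\le C|I|\varrho(\eta_2)$.

We use the Schur test in the following form. An integral operator whose kernel is bounded in modulus by $S_1(y,x)S_2(y,x)$ has squared norm at most
$$\sup_x\int S_1^2\,dy\ \cdot\ \sup_y\int S_2^2\,dx .$$
There are three graphs. Each conserves the total momentum $P$, so we work at fixed $P$.

(i) *Only the particle leg is joined.* Let $k$ and $l$ be the incoming and outgoing field momenta. The kernel is $v_\Lambda(l)v_\Lambda(k)\mathcal J$, with
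$$\eta_1=\eta(P-k,l),\qquad\eta_2=-\eta(P-l,k),$$
$$\eta_1+\eta_2=(P-l)^2+\omega(l)-(P-k)^2-\omega(k).$$
Take $S_1=|v(l)|\varrho(\eta_1)$ and $S_2=C|v(k)|(\varrho(\eta_2)+\varrho(\eta_1+\eta_2))$. Lemma 7 bounds both $\int S_1^2\,dl$ and $\int S_2^2\,dk$ by $C|I|$.

(ii) *Only the field leg is joined.* Let $p$ and $q$ be the momenta of the emitting particle before and after emission, and put $k=p-q$. The kernel is $v_\Lambda(k)^2\mathcal J$, with
$$\eta_1=\eta(p,k),\qquad\eta_2=-\eta(P-q,k),$$
$$\eta_1+\eta_2=2(q-\tfrac P2)^2-2(k+q-\tfrac P2)^2 .$$
Take $S_1=|v(k)|\varrho(\eta_1)$ and $S_2=C|v(k)|(\varrho(\eta_2)+\varrho(\eta_1+\eta_2))$. Integrate $S_1^2$ over $k$ at fixed $p$, and $S_2^2$ over $k$ at fixed $q$. Lemma 7, with $\epsilon=0$ for the last term, bounds both integrals by $C|I|$.

(iii) *Both legs are joined.* This is the bubble. Its amplitude is multiplication by $\int v_\Lambda(k)^2\mathcal J(\eta,-\eta)\,dk$, where $\eta=\eta(P,k)$. Use (13), split the integral at $|\eta|=\Lambda^2$, and apply Lemma 7. The result is at most
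$$C|I|\Big(\int_{|x|\le\Lambda^2}\varrho(x)\,dx+\Lambda^{-2}\|v_\Lambda\|_2^2\Big)\le C|I|\log\Lambda .$$

*Step 3: the other singular types.* Write each classical vector as $f_s=f_{t_0}+\int_I1_{r\le s}\dot f_r\,dr$. The amplitude becomes a superposition, with bounded total weight, of integrals built from $A$ and $B$. In each of these, fixed unit vectors are contracted into some free legs, and each time variable is restricted to an interval $[r,t_1]$.

Contracting with unit vectors does not increase norms. For one vertex, (12) applies. For two vertices, the restricted domain is a triangle $\{r<s<s'<t_1\}$ together with at most one rectangle. Step 2 applies on the triangle. On the rectangle the integral factorizes, and (12) applies to each factor.

*Step 4: regular types.* A single regular vertex gives $C|I|$. If one of two vertices is regular, integrate first over the time of the other one. This gives $C|I|^{3/2}$. ∎

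*Proof of Proposition 6.* The amplitude of a disconnected graph is the tensor product of the amplitudes of its components. So let $G$ be connected, put $j=|G|$, and define
$$a_G=\sup_{0<|I|\le1}|I|^{-j/2}\|\mathcal A_G(I)\| .$$
This is finite, because $\|\mathcal A_G(I)\|\le(C\Lambda|I|)^j$. Let $Q=2^{12}$ and $L=\log\Lambda\ge1$. We prove by induction on $j$ that
$$a_G\le Q^{-1}C_1^jL^{\mathsf b(G)}. \tag{14}$$
By Lemma 8, we can choose $C_1$ so that (14) holds for $j\le2$.

Let $j\ge3$. Divide $I$ into consecutive equal intervals $I_1,\dots,I_Q$. Split the integral according to the map $\pi:G\to\{1,\dots,Q\}$ defined by $t_x\in I_{\pi(x)}$. Only maps that are nondecreasing along edges contribute. The $Q$ constant maps contribute at most $Qa_G(|I|/Q)^{j/2}$ in total.

For nonconstant $\pi$, keep only the edges whose two ends have the same value of $\pi$. Let $G_1,\dots,G_h$ be the resulting connected components. Each has fewer than $j$ vertices. The time constraints on the discarded edges hold automatically. Order the vertices first by $\pi$ and then by component. This exhibits the contribution of $\pi$ as a product of the operators $\mathcal A_{G_i}(I_{\pi(G_i)})\otimes1$. Since $\sum_i\mathsf b(G_i)\le\mathsf b(G)$, the induction hypothesis bounds its norm by
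$$Q^{-h}C_1^jL^{\mathsf b(G)}(|I|/Q)^{j/2}.$$

There are at most $2^{\mathsf e(G)}\le2^{3j/2}$ possible sets of kept edges. Each set determines $h$ and arises from at most $Q^h$ maps. Summing, and taking the supremum over $I$, we get
$$Q^{j/2}a_G\le Qa_G+2^{3j/2}C_1^jL^{\mathsf b(G)}.$$
For $j\ge3$ we have $Q^{j/2-1}\ge Q^{j/6}=2^{2j}\ge2^{3j/2}+1$. This proves (14). ∎

## 5. Polynomial approximation of the renormalized dynamics

The Dyson terms of $\mathcal V_g$ are $D_0=1$ and
$$D_j(I)=(-i)^j\int_{s_1<\dots<s_j,\ s_i\in I}\mathcal V_g(s_j)\cdots\mathcal V_g(s_1)\,d\mathbf s .$$

**Lemma 9.** *Let $\nu\ge\log\Lambda$ be an integer, and let $g\in\mathbb C$ satisfy $|g|\le\nu^{-1/2}$. For $j\le\nu$ and $|I|\le1$,*
$$\|D_j(I)1_{\le\nu}\|\le(C_0|I|^{1/2}\nu)^j/j!\,.$$

*Proof.* Write $D_j$ as $(-i)^j/j!$ times the integral of the time-ordered product over $I^j$. Wick's theorem contracts outputs of earlier vertices with inputs of later ones. Hence
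$$D_j(I)=\frac{(-i)^j}{j!}\sum_G\gamma_G\operatorname{Op}(\mathcal A_G(I)).$$
The sum runs over all graphs on the labelled vertices $1,\dots,j$, and $\gamma_G$ is the product of the couplings.

Suppose the vertices of $G$ have $d\le3j$ legs in total. Then $|\gamma_G|\le C^j\nu^{j-d/2}$ by (11). The amplitude has $d-2\mathsf e(G)$ legs, of which at most $2\nu$ are outputs. By (10) and Proposition 6,
$$\|\gamma_G\operatorname{Op}(\mathcal A_G(I))1_{\le\nu}\|\le(C|I|^{1/2}\nu)^j\,\nu^{\mathsf b(G)-\mathsf e(G)}.$$

There are $13^j$ choices of types. Given the types, a graph is determined by the target vertices of the edges leaving each vertex. A vertex emits no edge, one edge of either species, two edges to distinct targets, or a bubble. Therefore
$$\sum_G\nu^{\mathsf b(G)-\mathsf e(G)}\le13^j\Big(1+\frac{2j}\nu+\frac{j^2}{\nu^2}+\frac j\nu\Big)^j\le65^j .\qquad∎$$

The logarithmic divergence of a bubble is thus compensated by the fact that its two edges share one target.

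From now on $t\ge0$. Negative times follow by complex conjugation in position space. Fix $\tau\in(0,1]$ with $C_0\tau^{1/2}\le e^{-4}$, and put
$$J=\lfloor t/\tau\rfloor+1,\qquad K=3^J\le C_t,\qquad\mathcal U_g=\mathcal W(t)^*e^{-itH_g}\mathcal W(0).$$

**Proposition 10.** *For every $n\ge1$ there is an operator-valued polynomial $P_n(g):\mathcal F_{\le n}\to\mathcal F_{\le Kn}$ with the following properties on the disc $|g|\le(Kn)^{-1/2}$. First, $\|P_n(g)\|\le e^{Kn}$. Second, for real $g\neq0$ we have $\|P_n(g)\|\le C$ and*
$$\|(P_n(g)-\mathcal U_g)\psi\|\le CKg^{-2}e^{-\kappa n}\|Y^\sigma\psi\|\qquad(\psi\in\mathcal F_{\le n}). \tag{15}$$

*Proof.* Take $\Lambda=e^n$. For $\nu\ge n$, $|I|\le\tau$ and $|g|\le\nu^{-1/2}$, let
$$P_{\nu,I}=\sum_{j\le\nu}D_j(I):\ \mathcal F_{\le\nu}\to\mathcal F_{\le3\nu}.$$
Lemma 9 gives $\|P_{\nu,I}\|\le e^\nu$ and $\|D_\nu(I)1_{\le\nu}\|\le e^{-3\nu}$.

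Let $g\neq0$ be real, let $I=[t_0,t_1]$, and let $\psi\in\mathcal F_{\le\nu}$ be a unit vector. Set $\xi(s)=P_{\nu,[t_0,s]}\psi$. By (10) and (11), $\|\mathcal V_g1_{\le3\nu}\|\le C\Lambda\nu$. Hence
$$\|\dot\xi+i\mathcal V_g\xi\|=\|\mathcal V_g(s)D_\nu([t_0,s])\psi\|\le C\Lambda\nu e^{-3\nu}\le Ce^{-\nu}.$$
Since $\mathcal V_g$ is symmetric, it follows that $\|\xi(s)\|\le1+Ce^{-\nu}$. Lemma 5 then gives
$$\|P_{\nu,I}\psi-\mathcal W(t_1)^*e^{-i(t_1-t_0)H_g^\Lambda}\mathcal W(t_0)\psi\|\le Cg^{-2}e^{-n/2}\nu^{1/2}.$$

Divide $[0,t]$ into $J$ equal consecutive intervals $I_1,\dots,I_J$, and define
$$P_n(g)=P_{3^{J-1}n,I_J}\cdots P_{3n,I_2}P_{n,I_1}.$$
The bound for complex $g$ follows from $\sum_{j<J}3^jn\le Kn$. For real $g$, all partial products have norm at most $\prod_j(1+Ce^{-3^jn})\le C$. Telescoping and unitarity give
$$\|(P_n(g)-\mathcal W(t)^*e^{-itH_g^\Lambda}\mathcal W(0))1_{\le n}\|\le Cg^{-2}e^{-n/2}(Kn)^{1/2}.$$
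Together with (9) and $1+t\le CK$, this proves (15). ∎

## 6. Proof of Theorem 1

### Step 1. Projection onto fixed particle number

Every $\xi\in\mathcal F$ has an orthogonal decomposition
$$\xi=\sum_{j,k}\frac{b^*(u_t)^j}{\sqrt{j!}}\,\xi_{jk},\qquad\xi_{jk}\in\mathcal F_t^\perp,\quad\mathcal N_b\xi_{jk}=k\,\xi_{jk}.$$
Define $s_k(g)=\prod_{0\le l<k}(1-lg^2)^{1/2}$, and define numbers $T_{jk}(g)$ by
$$\sum_j\frac{\zeta^j}{\sqrt{j!}}T_{jk}(g)=s_k(g)(1+g\zeta)^{-k}\exp\Big(\frac{\log(1+g\zeta)-g\zeta}{g^2}\Big). \tag{16}$$
Set
$$T(g)\xi=\sum_{j,k}e^{ik\theta(t)}T_{jk}(g)\,\xi_{jk}.$$

Let $\nu\ge1$ and $0<\delta\le\frac12$. On $\mathcal F_{\le\nu}$, the operator $T(g)$ does not increase $\mathcal N$. It is holomorphic for $|g|\le\delta\nu^{-1/2}$, including at $g=0$. On this disc,
$$|s_k(g)|^{\pm1}\le e^{\delta\nu}\quad(k\le\nu),\qquad\|T(g)1_{\le\nu}\|\le C\nu e^{4\delta\nu}. \tag{17}$$
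The first bound is immediate. For the second, let $1\le j\le\nu$ and $|\zeta|=\sqrt j$. Then $|g\zeta|\le\delta$, so the three factors in (16) are bounded by $e^{\delta\nu}$, $e^{2\delta\nu}$ and $e^{j/2+\delta\nu}$. Cauchy's estimate and Stirling's formula give $|T_{jk}|\le C\nu^{1/4}e^{4\delta\nu}$. The same bound holds for $T_{0k}=s_k$. Now apply Cauchy–Schwarz in $j$.

Let $g=N^{-1/2}$, let $\Pi_N$ be the projection onto $\mathcal H_N$, and put
$$d_N=e^{-N/2}N^{N/2}/\sqrt{N!}\ \ge\ C^{-1}N^{-1/4}.$$
For a single oscillator mode and $k\le N$,
$$\sum_j\frac{\zeta^j}{\sqrt{j!}}\langle N-k|W(\sqrt N)|j\rangle=e^{-N/2-\sqrt N\zeta}\,\frac{(\sqrt N+\zeta)^{N-k}}{\sqrt{(N-k)!}} .$$
This is $d_N$ times the right side of (16). Hence, on $\mathcal F_{\le\nu}$ with $4\nu\le N$,
$$d_N^{-1}X_t\Pi_N\mathcal W(t)=T(g)e^{-itH_0}. \tag{18}$$

### Step 2. Holomorphic approximations

Put $\delta=\kappa/(20K)$ and $\rho_n=\delta(Kn)^{-1/2}$. For $n\ge1$ and $|g|\le\rho_n$ define
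$$\psi_n(g)=s_{\mathcal N_b}(g)^{-1}1_{\le n}\chi,\qquad F_n(g)=T(g)e^{-itH_0}P_n(g)\psi_n(g).$$
The function $F_n$ is holomorphic, with values in $\mathcal F_t^\perp\cap\mathcal F_{\le Kn}$. By (2) and (17),
$$\|Y^\sigma\psi_n\|\le Ce^{\kappa n/20},\qquad\|\psi_n-\psi_{n-1}\|\le Ce^{\kappa n/20-\sigma n}\ \ (n\ge2),\qquad\|T(g)1_{\le Kn}\|\le CKne^{\kappa n/5}. \tag{19}$$

Suppose $g=N^{-1/2}\le\rho_n$. At time zero, (18) and $T_{0k}=s_k$ give
$$d_N^{-1}\Pi_N\mathcal W(0)\psi_n=X_0^*1_{\le n}\chi .$$
Since $H_g$ commutes with $\Pi_N$, (18) at time $t$ yields
$$X_te^{-itH_N}X_0^*1_{\le n}\chi-F_n(g)=d_N^{-1}X_t\Pi_N\mathcal W(t)\big(\mathcal U_g-P_n(g)\big)\psi_n .$$
Thus (15), (19) and $\|1_{\mathcal N>n}\chi\|\le Ce^{-\sigma n}$ imply
$$\|\chi^N(t)-F_n(N^{-1/2})\|\le CKN^{5/4}e^{-\kappa n/2}. \tag{20}$$

### Step 3. From real to complex coupling

Set $F_0=0$ and $\Xi_n=F_n-F_{n-1}$. For $n\ge2$ and real $g\ne0$, write
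$$P_n\psi_n-P_{n-1}\psi_{n-1}=(P_n-\mathcal U_g)\psi_n+\mathcal U_g(\psi_n-\psi_{n-1})+(\mathcal U_g-P_{n-1})\psi_{n-1}.$$
Proposition 10 and (19) give
$$\|g^2\Xi_n(g)\|\le CK^2e^{-\kappa n/2}\qquad\text{for }g\in[-\rho_n,\rho_n].$$
For $n=1$ this follows from $\|P_1(g)\|\le C$. On the whole disc $|g|\le\rho_n$, we have $\|\Xi_n(g)\|\le Ce^{2Kn}$. So the same estimate holds there with an extra factor $e^{3Kn}$.

On either half of the unit disc, the harmonic measure of the semicircle at a point $\zeta$ is
$$\frac2\pi\Big|\arg\frac{1+\zeta}{1-\zeta}\Big|\le2|\zeta| .$$
Since $\log\|g^2\Xi_n(g)\|$ is subharmonic,
$$\|g^2\Xi_n(g)\|\le CK^2\exp\Big(-\frac{\kappa n}2+6Kn\frac{|g|}{\rho_n}\Big).$$
Apply this on the circle of radius $\kappa\rho_n/(24K)$. That radius equals $(K_1n)^{-1/2}$, where $K_1=480^2\kappa^{-4}K^5$. Divide by $|g|^2$ and use the maximum principle for $\Xi_n$. We obtain
$$\|\Xi_n(g)\|\le\mu_n:=CK^7e^{-\kappa n/5}\qquad\text{for all complex }|g|\le(K_1n)^{-1/2}. \tag{21}$$

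Let $n_*=\lfloor N/K_1\rfloor$. Then (20) gives
$$\Big\|\chi^N(t)-\sum_{n\le n_*}\Xi_n(N^{-1/2})\Big\|\le CK^8e^{-\kappa N/(5K_1)}. \tag{22}$$
If $n_*=0$, this holds because $\|\chi^N(t)\|\le1$.

### Step 4. The expansion

Write $\Xi_n(g)=\sum_\ell g^\ell\Xi_{n,\ell}$, and define
$$\chi_\ell(t)=\sum_{n\ge1}\Xi_{n,\ell}.$$
By (21), $\|\Xi_{n,\ell}\|\le\mu_n(K_1n)^{\ell/2}$. Since $\Xi_{n,\ell}\in\mathcal F_{\le Kn}$,
$$\|e^{\kappa\mathcal N/(10K)}\chi_\ell(t)\|\le CK^7\sum_ne^{-\kappa n/10}(K_1n)^{\ell/2}\le CK^7(CK_1)^{\ell/2}\sqrt{\ell!}\,.$$
This proves (b).

For (a), put $x_n=(K_1n/N)^{1/2}$ and distinguish two cases.

- If $n\le n_*$, then $x_n\le1$. The function $\Xi_n(g)-\sum_{\ell<r}g^\ell\Xi_{n,\ell}$ vanishes to order $r$ at $0$ and is bounded by $(r+1)\mu_n$ on the disc in (21). By Schwarz's lemma, its value at $N^{-1/2}$ has norm at most $(r+1)\mu_nx_n^r$.
- If $n>n_*$, then $x_n>1$, and $\|\sum_{\ell<r}N^{-\ell/2}\Xi_{n,\ell}\|\le r\mu_nx_n^r$.

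Combining these bounds with (22), the error in (a) is at most
$$CK^8e^{-\kappa N/(5K_1)}+(r+1)\sum_n\mu_nx_n^r\le CK^8\Big(\frac{CK_1r}N\Big)^{r/2}.$$
Here we used $e^{-y}\le(r/y)^{r/2}$ for $y>0$. Since $r\ge1$, the prefactor can be absorbed into $C_t^{r/2}$. This proves (a).

Part (c) follows from (21) and (22), because $1_{\mathcal N>k}\Xi_n=0$ for $n\le k/K$.

For (d), note that all constants depend on $v$ only through $\lambda$. So (a) holds for $v_\Lambda$, uniformly in $\Lambda$. At fixed $N$, the excitation vector of the cutoff model converges to $\chi^N(t)$. This follows from Lemmas 3 and 4 and the strong continuity of $X_t$ as a function of $(w_t,\alpha_t)\in\mathfrak h$. If the coefficients of order less than $\ell$ converge, then (a) with $r=\ell+1$ gives
$$\limsup_{\Lambda\to\infty}\|\chi_\ell^\Lambda(t)-\chi_\ell(t)\|\le2\big(C_t(\ell+1)\big)^{(\ell+1)/2}N^{-1/2}.$$
Letting $N\to\infty$ proves (d) by induction. ∎

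## 7. Proof of Theorem 2

### Part (a)

Theorem 1(c) gives exponential decay only up to $\mathcal N=N$. To control the remaining tail, we first prove the crude bound
$$\langle\chi^N(t),\mathcal N^{9/8}\chi^N(t)\rangle\le CN^C(1+t)^C. \tag{23}$$

For $R\ge1$, let $\mathcal N_R$ be one plus the number of field quanta with $|k|\le R$. Only the part of the interaction with form factor $v_R$ fails to commute with $\mathcal N_R$, and $\|v_R\|\le CR$. Along the cutoff dynamics on $\mathcal H_N$, the bounded operator $O=\min(\mathcal N_R,L)$, $L\in\mathbb N$, therefore satisfies
$$|\partial_t\langle O^4\rangle|\le CNR\langle O^{7/2}\rangle\le CNR\langle O^4\rangle^{7/8}.$$
Integrate, and let first $\Lambda$ and then $L$ tend to infinity. This gives $\langle\mathcal N_R^4\rangle\le C(NR(1+t))^8$ in the state $\Psi_N(t)$.

If $\mathcal N_a>2x$, then $\mathcal N_R>x$ or $H_f>xR$. Choose $R=x^{1/4}$, and use (6) together with $\|(H_0+1)^{1/2}\Psi_N(0)\|^2\le CN$. For $x\ge2$ we get
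$$\|1_{\mathcal N_a>2x}\Psi_N(t)\|^2\le CN^C(1+t)^C\big(x^{-2}+x^{-5/4}\log x\big).$$
This bounds the moment of $\mathcal N_a$ of order $9/8$. The Weyl shift by $\sqrt N\alpha_t$ costs another polynomial factor, since $\|\alpha_t\|\le C(1+t)$. Also $\mathcal N_b\le N$. This proves (23).

Now take expectations in $\chi^N(t)$. Hölder's inequality, (23) and Theorem 1(c) give
$$\langle\mathcal N\rangle\le\sum_{k<N}\langle1_{\mathcal N>k}\rangle+\langle\mathcal N^{9/8}\rangle^{8/9}\langle1_{\mathcal N>N}\rangle^{1/9}\le C_t .$$

Conjugation by $(-1)^{\mathcal N}$ replaces $g$ by $-g$ in both $\mathcal V_g$ and $T(g)$. Since $\chi=\Omega$, we have $F_n(-g)=(-1)^{\mathcal N}F_n(g)$. Hence $\chi_0(t)$ is supported on even values of $\mathcal N$. By Theorem 1(a), the odd part of $\chi^N(t)$ has norm at most $C_tN^{-1/2}$.

Define vectors $\beta^a$ and $\beta^b$ by
$$\langle f,\beta^a\rangle=\langle a(f)\rangle,\qquad\langle f,\beta^b\rangle=\big\langle\sqrt{1-\mathcal N_b/N}\;b(f)\big\rangle .$$
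Both operators reverse parity, so $\|\beta^a\|+\|\beta^b\|\le C_tN^{-1/2}$. The definition of $X_t$ gives (see [4, Section 3.2])
$$\gamma^a=|\alpha_t\rangle\langle\alpha_t|+N^{-1/2}\big(|\alpha_t\rangle\langle\beta^a|+|\beta^a\rangle\langle\alpha_t|\big)+O(\langle\mathcal N\rangle/N)$$
in trace norm. The same formula holds for $\gamma^b$, with $w_t$ and $\beta^b$ in place of $\alpha_t$ and $\beta^a$. This proves (a).

### Part (b)

Let $t<\tau$ be small, so that $K=3$. By (21), we can choose $n=O(\log(1/t))$ such that $\Lambda=e^n\ge1/t$ and
$$\|\chi_1(t)-F_n'(0)\|\le t^2 .$$
By (17) with $\delta=1/\nu$, the operators $T(0)$ and $T'(0)$ have norm at most $Cn^C$ on $\mathcal F_{\le3n}$. By Lemma 9 and Cauchy's estimate, the Dyson terms of order at least three contribute $O(n^Ct^{3/2})=o(t)$ to $F_n'(0)$.

Consider the component of $F_n'(0)$ with one particle and two field quanta. The terms $D_0$ and $D_1$ do not contribute to it. The term $D_2$ contributes in two ways.

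The first contribution comes from $T'(0)e^{-itH_0}$ applied to $-\frac12\operatorname{Op}(f)^2\Omega$, where $f=\int_0^tB(s)\tilde u_s\,ds$. It requires one of the two particles to lie in the mode $\tilde u_t$. Lemma 8 gives $\|f\|\le Ct^{1/2}$. By (4), the partial inner product of $f$ with $\tilde u_t$ has norm at most $Ct$. So this contribution is $O(t^{3/2})$.

The second contribution is $-e^{i\theta(t)}(1-|u_t\rangle\langle u_t|)e^{-itH_0}\Theta$, where
$$\Theta=\iint_{0<s<s'<t}\operatorname{Op}(B(s'))\operatorname{Op}(B(s)\tilde u_s)\,\Omega\;ds\,ds' .$$
Lemma 8 gives $\|\Theta\|\le Ct$. Step 3 of its proof shows that replacing $\tilde u_s$ by $u_0$ changes $\Theta$ by $O(t^2)$. After this replacement, $\Theta(p-k-l,k,l)$ is a fixed positive multiple of
$$v_\Lambda(k)v_\Lambda(l)\hat u_0(p)\,\big[\mathcal J(\eta(p,k),\eta(p-k,l))+(k\leftrightarrow l)\big].$$

Put $R=\varepsilon t^{-1/2}$, with $\varepsilon>0$ small and fixed. Restrict to the region where $|p|\le R$, $|k|,|l|\le2R$, and the first components of $k$ and $l$ are at least $R$. For small $t$, all phases are small there, so the bracket has real part at least $t^2/2$. The integral of $v^2$ over the allowed values of $k$ is at least $cR^2$. Hence $\Theta$ has norm at least $ct^2R^2=c\varepsilon^2t$ on this region.

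In this region the particle momentum has modulus at least $R$. Since $\|1_{|p|\ge R}\hat u_t\|\le C/R$, the projection off $u_t$ changes the restricted vector by only $O(t^{3/2})$. We conclude that
$$\|\chi_1(t)\|\ge c\varepsilon^2t-o(t)>0$$
for small $t$. Finally, Theorem 1(a) gives $N^{1/2}\|\chi^N(t)-\chi_0(t)\|\to\|\chi_1(t)\|$. ∎
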